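\documentclass[smallcondensed]{svjour3}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath}
\usepackage[english]{babel}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Image}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}

\smartqed

\begin{document}

\title{Asymptotically perfect nonlinear maps beyond Nyberg's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
By a theorem of Nyberg, a perfect nonlinear map $\F_2^n\to\F_2^m$ exists only if $n$ is even and $m\leq n/2$. We show that the restriction on $m$ disappears when perfect nonlinearity is required only asymptotically. Whenever $2k$ divides $n$, we construct a balanced map $\F_2^n\to\F_2^{n-k}$ of linearity at most $(1+2^{1-k/2})2^{n/2}$. Hence the covering radius bound is asymptotically sharp for almost all even $n$, as soon as $n-m$ tends to infinity, however slowly. For every fixed odd $j\geq 3$ the same construction gives maps with $m/n=j/(j+1)$ and differential uniformity $2^{n-m}+O(1)$, which is optimal up to the additive constant. Finally, we prove that the counting bound for subsets of $\F_2^N$ in which every difference occurs at most $d$ times is asymptotically sharp when first $N$ and then $d$ tends to infinity. Already for $d=4$ our sets come closer to this bound than those derived from APN maps.

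\keywords{Perfect nonlinear map \and nonlinearity \and differential uniformity \and Walsh spectrum \and image set \and Kerdock code \and generalized Sidon set}
\end{abstract}

\section{Introduction}

Let $1\leq m\leq n$ and $f:\F_2^n\to\F_2^m$. The differential uniformity and the linearity of $f$ are
\[
 \delta(f)=\max_{a\neq 0,\,b}|\{x: f(x+a)+f(x)=b\}|,\qquad
 \Lin(f)=\max_{b\neq 0,\,a}|W_f(b,a)|,
\]
where $W_f(b,a)=\sum_x(-1)^{b\cdot f(x)+a\cdot x}$ is the Walsh transform. They measure how well $f$, used as an S-box, resists differential and linear attacks. The nonlinearity of $f$ is $2^{n-1}-\Lin(f)/2$. Counting and Parseval's equation give
\begin{equation}\label{eq:trivial}
 \delta(f)\geq 2^{n-m},\qquad \Lin(f)\geq 2^{n/2}.
\end{equation}
The second inequality is known as the covering radius bound. If one of the two is an equality, then so is the other, and $f$ is called perfect nonlinear. A map with $m=n$ and $\delta(f)=2$ is called almost perfect nonlinear (APN). A map is balanced if it takes every value $2^{n-m}$ times.\\

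\noindent
In odd characteristic there are perfect nonlinear maps for all $m\leq n$. In characteristic two, Nyberg \cite{nyberg} showed that they exist only for $n$ even and $m\leq n/2$. Her proof examines the preimage distribution, and the connection between preimages, image sets and nonlinearity has been developed much further in \cite{kkk,kp}. At the other end of the range, for $m=n$, both bounds in \eqref{eq:trivial} fail by a constant factor: we have $\delta(f)\geq 2$ and $\Lin(f)\geq\sqrt2\cdot 2^{n/2}$ \cite{cv}. What happens for $n/2<m<n$ is a long-standing question, see \cite{carlet-open,carlet-book,carlet-ding}. In particular, it has been asked whether the covering radius bound can be improved in this range.\\

\noindent
The standard examples for $n/2<m<n$ arise by deleting output coordinates of the APN map $x\mapsto x^3$. For even $n$ this gives $\delta(f)\leq 2\cdot2^{n-m}$ and $\Lin(f)\leq 2\cdot2^{n/2}$, twice the bounds in \eqref{eq:trivial}. To our knowledge, no smaller linearity was known for large even $n$ and bounded $n-m$. Balanced maps with smaller linearity were constructed for $m=n/2$ in \cite{zhang-pasalic}. On the differential side, Carlet, Chen and Qu \cite{ccq} reach the optimal value $2^{n-m}+2$ for $n=2m-1$, and they lower the factor $2$ slightly for $n=2m-2$. We know of no earlier family with $\delta(f)=2^{n-m}+O(1)$ in which $m/n$ stays away from $1/2$ and from $1$.\\

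\noindent
In this paper we show that perfect nonlinearity can be approached almost up to $m=n$. Our main result, Theorem~\ref{thm:walsh}, gives for every $n$ divisible by $2k$ an explicit balanced map $f:\F_2^n\to\F_2^{n-k}$ with
\[
 \Lin(f)\leq\bigl(1+2^{1-\lceil k/2\rceil}\bigr)\,2^{n/2}.
\]
Thus giving up three output bits lowers the factor $2$ to $3/2$, and giving up $k$ bits brings it exponentially close to $1$. Consequently, no lower bound $\Lin(f)\geq c\cdot 2^{n/2}$ with a constant $c>1$ holds throughout the range $n/2<m<n$. We also obtain linear codes whose parameters are close to those of the nonlinear Kerdock codes. Theorem~\ref{thm:diff} shows that the construction is nearly optimal on the differential side as well. For example, for every $n$ divisible by $4$ it gives a single map $f:\F_2^n\to\F_2^{3n/4}$ with
\[
 \delta(f)\leq 2^{n/4}+52\qquad\text{and}\qquad \Lin(f)\leq 2^{n/2}+2^{3n/8+1}.
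\]

\noindent
The construction rests on the map $(x,u)\mapsto x^{2^k+1}/u$, where $u$ runs through the non-zero elements of the subfield $\F_{2^k}$. It is undefined on a subspace of codimension $k$, and on its domain it meets both bounds in \eqref{eq:trivial}. We then define it on the missing subspace. Several ingredients are classical. The Walsh spectrum of $x^{2^k+1}$ goes back to Gold \cite{gold}. Concatenating functions with disjoint Walsh supports is a well-known source of Boolean bent functions, see for example \cite{leander-mcguire}, and redefining a function on a subspace is an idea of Dobbertin \cite{dobbertin}. Maps of the related shape $\phi(u)x^{-1}$ are used in \cite{ccq}. The point here is that the supports are disjoint for all $2^{n-k}-1$ components at once.\\

\noindent
We conclude with the same question for sets instead of maps. If every non-zero difference occurs at most $d$ times in $S\subseteq\F_2^N$, then $|S|\leq\sqrt{d2^N}+1$. The graphs of APN maps and their projections miss this bound by a factor $\sqrt2$. For $d=2$, that is for Sidon sets, the best known infinite families improve only lower order terms \cite{kolsch}. Using the maximal arcs of Denniston \cite{denniston}, we reduce the factor to $4/3$ for $d=4$ and $N$ even, and we show that it tends to $1$ as $d$ grows. This is the binary counterpart of a theorem of Cilleruelo, Ruzsa and Vinuesa \cite{crv} on cyclic groups.

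\section{Maps that are perfect nonlinear outside a subspace}\label{sec:partial}

In Sections~\ref{sec:partial}--\ref{sec:diff} we fix $k\geq1$ and an odd $j\geq 1$, and set
\[
 \sigma=2^k,\qquad m=jk,\qquad q=2^m=\sigma^j,\qquad n=m+k.
\]
The numbers $n$ arising in this way are exactly the positive multiples of $2k$. We identify $\F_2^n$ with $\F_q\times\F_\sigma$ and $\F_2^m$ with $\F_q$. The absolute traces of $\F_q$ and $\F_\sigma$ are denoted by $\Tr$ and $\Tr_\sigma$, and $T:\F_q\to\F_\sigma$ is the relative trace. Since $j$ is odd, we have
\[
 T(1)=1,\qquad \F_{\sigma^2}\cap\F_q=\F_\sigma,\qquad \gcd(\sigma+1,q-1)=1.
\]
In particular $P(x)=x^{\sigma+1}$ is a permutation of $\F_q$. It is quadratic over $\F_\sigma$, that is
\begin{equation}\label{eq:quadratic}
 P(x+\lambda a)=P(x)+\lambda(ax^\sigma+a^\sigma x)+\lambda^2P(a)\qquad\text{for }\lambda\in\F_\sigma.
\end{equation}

The next lemma is well known. We include the proof, since we need the exact support.

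\begin{lemma}\label{lem:gold}
For $w\in\F_q$ let $G(w)=\sum_{y\in\F_q}(-1)^{\Tr(P(y)+wy)}$. Then $G(w)=\pm2^{n/2}$ if $T(w)=1$, and $G(w)=0$ otherwise.
\end{lemma}

\begin{proof}
We have
\[
 G(w)^2=\sum_{t\in\F_q}(-1)^{\Tr(P(t)+wt)}\sum_{y\in\F_q}(-1)^{\Tr((t+t^{\sigma^2})y^\sigma)}.
\]
The inner sum is $q$ for $t\in\F_\sigma$ and $0$ otherwise. For $t\in\F_\sigma$ we get
\[
 \Tr(P(t)+wt)=\Tr_\sigma(t^2T(1)+tT(w))=\Tr_\sigma(t(1+T(w))).
\]
Hence $G(w)^2$ is $q\sigma=2^n$ if $T(w)=1$, and $0$ otherwise.
\qed
\end{proof}

\begin{theorem}\label{thm:partial}
Let $D=\F_q\times\F_\sigma^*$ and define $h:D\to\F_q$ by $h(x,u)=P(x)/u$.
\begin{itemize}
\item[(a)] Every element of $\F_q$ has exactly $\sigma-1$ preimages under $h$.
\item[(b)] For all $b\in\F_q^*$, $a\in\F_q$ and $e\in\F_\sigma$,
\[
 \sum_{(x,u)\in D}(-1)^{\Tr(bh(x,u)+ax)+\Tr_\sigma(eu)}\in\{0,\pm2^{n/2}\}.
\]
\item[(c)] Let $(a,s)\in\F_q\times\F_\sigma$ be non-zero and $b\in\F_q$. The number of solutions of
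\[
 h(x+a,u+s)+h(x,u)=b,\qquad x\in\F_q,\quad u\in\F_\sigma\setminus\{0,s\},
\]
is $\sigma-2$ if $s\neq0$, and it is $0$ or $\sigma$ if $s=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Statement (a) holds because $P$ is a permutation.

(b) Write $b=P(c)$ with $c\neq 0$, and $u=v^2=P(v)$ with $v\in\F_\sigma^*$. For fixed $u$, the substitution $x=vy/c$ turns $bh(x,u)$ into $P(y)$. So the sum equals
\[
 \sum_{v\in\F_\sigma^*}(-1)^{\Tr_\sigma(ev^2)}\,G(va/c).
\]
By Lemma~\ref{lem:gold} a term is non-zero only if $v\,T(a/c)=1$. This holds for at most one $v$, and then the term is $\pm2^{n/2}$.

(c) Let $s\neq0$, fix $u\notin\{0,s\}$ and put $u'=u+s$. Expanding both sides with \eqref{eq:quadratic} shows that
\[
 \frac{P(x+a)}{u'}+\frac{P(x)}{u}=\frac{s}{uu'}\,P\Bigl(x+\frac us\,a\Bigr)+\frac{P(a)}{s}.
\]
The right hand side is a permutation in $x$. Thus each of the $\sigma-2$ values of $u$ contributes exactly one solution.

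Now let $s=0$, so that $a\neq0$. With $x=ay$ the equation becomes
\[
 y^\sigma+y+1=ub/P(a).
\]
It has $\sigma$ solutions $y$ if $u\,T(b/P(a))=1$, and none otherwise. Again the condition holds for at most one $u$.
\qed
\end{proof}

\begin{remark}
Nyberg's argument is that for a perfect nonlinear map
\[
 2^m|f^{-1}(0)|=2^n+\sum_{b\neq0}W_f(b,0)
\]
is an odd multiple of $2^{n/2}$, which forces $m\leq n/2$. The map $h$ escapes it because the sums in (b) may vanish. They vanish exactly when $T(a/c)=0$. This is only a fraction $1/\sigma$ of all cases, but it includes every sum with $a=0$, and these are the sums that describe the preimage distribution.
\end{remark}

For any $g:\F_q\to\F_q$ we extend $h$ to a map $f_g:\F_q\times\F_\sigma\to\F_q$ by
\[
 f_g(x,u)=\begin{cases} x^{\sigma+1}/u & \text{if } u\neq0,\\ g(x) & \text{if } u=0.\end{cases}
\]
By Theorem~\ref{thm:partial}(a) the map $f_g$ is surjective, and it is balanced if $g$ is a permutation.

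\section{The Walsh spectrum of the extended maps}\label{sec:walsh}

We use two classical facts. The map $x\mapsto x^3$ on $\F_{2^m}$ is APN, has linearity $2^{\lfloor m/2\rfloor+1}$, and is a permutation for odd $m$, see \cite{carlet-book}. For even $m$ the permutation $x\mapsto x^{2^m-2}$ has linearity $2^{m/2+1}$ \cite{lachaud-wolfmann}.

\begin{theorem}\label{thm:walsh}
Let $2k$ be a divisor of $n$ and $m=n-k$. Every $g:\F_q\to\F_q$ satisfies
\[
 \Lin(f_g)\leq2^{n/2}+\Lin(g).
\]
In particular, there is a balanced map $f:\F_2^n\to\F_2^{n-k}$ with
\[
 \Lin(f)\leq2^{n/2}+2^{\lfloor m/2\rfloor+1}=\bigl(1+2^{1-\lceil k/2\rceil}\bigr)\,2^{n/2}.
\]
\end{theorem}

\begin{proof}
For $b\neq 0$, the value $W_{f_g}(b,(a,e))$ is the sum in Theorem~\ref{thm:partial}(b) plus the contribution of $u=0$, which is $W_g(b,a)$. This gives the first inequality. For the second one take $g(x)=x^3$ if $m$ is odd and $g(x)=x^{q-2}$ if $m$ is even. The last equality holds because $m$ and $k$ have the same parity.
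\qed
\end{proof}

For instance, if $6$ divides $n$, there is a balanced map $\F_2^n\to\F_2^{n-3}$ of nonlinearity at least $2^{n-1}-\frac34\,2^{n/2}$. If $10$ divides $n$, there is a balanced map $\F_2^n\to\F_2^{n-5}$ of nonlinearity at least $2^{n-1}-\frac58\,2^{n/2}$.\\

\noindent
Let $\Lin(n,m)$ denote the smallest linearity of a map $\F_2^n\to\F_2^m$. Theorem~\ref{thm:walsh} determines it asymptotically for almost all even $n$ and almost the whole range $m\leq n$.

\begin{corollary}\label{cor:density}
Let $\kappa(n)$ be any function tending to infinity and let $\varepsilon>0$. For all even $n$ outside a set of density zero,
\[
 2^{n/2}\leq\Lin(n,m)\leq(1+\varepsilon)\,2^{n/2}\qquad\text{for all } 1\leq m\leq n-\kappa(n).
\]
\end{corollary}

\begin{proof}
Choose $K$ with $2^{1-K/2}\leq\varepsilon$ and let $K'>K$. Deleting output coordinates does not increase the linearity. So by Theorem~\ref{thm:walsh} the statement holds whenever $\kappa(n)\geq K'$ and $n/2$ has a prime divisor $k$ with $K\leq k\leq K'$. Among the even numbers, the remaining $n$ have density $\prod_{K\leq p\leq K'}(1-1/p)$, where $p$ runs through the primes. This product tends to $0$ as $K'\to\infty$.
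\qed
\end{proof}

For even $n\geq4$ the Kerdock code \cite{kerdock} is a nonlinear binary code of length $2^n$ with $2^{2n}$ words and minimum distance $2^{n-1}-2^{n/2-1}$. It contains the first order Reed--Muller code $RM(1,n)$. By Nyberg's theorem, a linear code containing $RM(1,n)$ with this minimum distance has at most $2^{3n/2+1}$ words. The next result shows that a slight relaxation of the distance brings linear codes within a constant factor of the size of the Kerdock code.

\begin{corollary}
Let $n\geq4$ be divisible by $2k$. There is a binary linear code of length $2^n$ containing $RM(1,n)$, with $2^{2n-k+1}$ words and minimum distance at least
\[
 2^{n-1}-\bigl(1+2^{1-\lceil k/2\rceil}\bigr)\,2^{n/2-1}.
\]
\end{corollary}

\begin{proof}
Take the functions $b\cdot f(x)+a\cdot x+c$ with $f$ from Theorem~\ref{thm:walsh}. For $b\neq0$ their weight is at least $2^{n-1}-\Lin(f)/2>0$, and for $b=0$ they form $RM(1,n)$. Hence the code has dimension $n+(n-k)+1$ and the stated distance.
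\qed
\end{proof}

Our method needs a subfield of suitable size. It gives nothing new when $n$ is odd or twice a prime, and it does not lower the factor $2$ for $k\leq2$.\\

\noindent
{\bf Open Problem:} Does $\Lin(n,m)/2^{n/2}$ tend to $1$ whenever $n-m\to\infty$, with no condition on $n$\,?

\section{Differential uniformity and image sets}\label{sec:diff}

The differential uniformity of a binary map is even. So for $n/2<m<n$ Nyberg's theorem gives $\delta(f)\geq2^{n-m}+2$. To compare $f_g$ with this bound, let
\[
 I(g)=\max_{s\in\F_\sigma^*,\ a,b\in\F_q}|\{x\in\F_q: g(x)+P(x+a)/s=b\}|.
\]

\begin{lemma}\label{lem:delta}
For every $g:\F_q\to\F_q$ we have
\[
 \delta(f_g)\leq\max\{\sigma+\delta(g),\ \sigma-2+2I(g)\}.
\]
\end{lemma}

\begin{proof}
Consider $f_g(x+a,u+s)+f_g(x,u)=b$ with $(a,s)\neq(0,0)$. The solutions with $u\notin\{0,s\}$ are counted in Theorem~\ref{thm:partial}(c). If $s=0$, there are at most $\delta(g)$ solutions with $u=0$. If $s\neq0$, there are at most $I(g)$ solutions with $u=0$, and translation by $(a,s)$ matches them with those having $u=s$.
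\qed
\end{proof}

The degree of the equation defining $I(x^3)$ only gives a bound of about $\sigma$, which is useless in Lemma~\ref{lem:delta}. Iterating the Frobenius map gives a bound independent of $\sigma$.

\begin{lemma}\label{lem:cube}
For $g(x)=x^3$ we have $I(g)\leq3^j$.
\end{lemma}

\begin{proof}
With $y=x+a$ the equation reads
\[
 y^{\sigma+1}=C(y),\qquad\text{where } C(y)=s\bigl((y+a)^3+b\bigr).
\]
A non-zero solution satisfies $y^\sigma=R(y)$ with $R(Y)=C(Y)/Y$. As a map of the projective line, $R$ fixes $\infty$. Its degree is $3$ if $C(0)\neq0$ and $2$ if $C(0)=0$. Let $R_i$ be obtained by raising the coefficients of $R$ to the power $\sigma^i$. Then $y^{\sigma^{i+1}}=R_i(y^{\sigma^i})$ for all $i$. Since $y^{\sigma^j}=y$, the element $y$ is a fixed point of
\[
 R_{j-1}\circ\dots\circ R_1\circ R_0.
\]
This map has degree $(\deg R)^j\geq2$. Hence it has at most $(\deg R)^j+1$ fixed points, and one of them is $\infty$. If $C(0)\neq0$, then $y=0$ is not a solution, and there are at most $3^j$ solutions. If $C(0)=0$, there are at most $2^j+1\leq3^j$.
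\qed
\end{proof}

\begin{theorem}\label{thm:diff}
Let $j$ be odd, $m=jk$ and $n=(j+1)k$. For $g(x)=x^3$, the map $f=f_g:\F_2^n\to\F_2^m$ satisfies
\[
 \delta(f)\leq2^{n-m}+2\cdot3^j-2\qquad\text{and}\qquad\Lin(f)\leq2^{n/2}+2^{\lfloor m/2\rfloor+1}.
\]
It is balanced if $k$ is odd.
\end{theorem}

\begin{proof}
The first bound follows from Lemmas~\ref{lem:delta} and \ref{lem:cube} and $\delta(g)=2$. The second one follows from Theorem~\ref{thm:walsh}. If $k$ is odd, then $m$ is odd and $g$ is a permutation.
\qed
\end{proof}

For fixed $j\geq3$ and $k\to\infty$, the differential uniformity in Theorem~\ref{thm:diff} is therefore within a constant of the smallest possible one. When $j$ is large, a random $g$ gives a better bound.

\begin{proposition}\label{prop:random}
Let $2k$ be a divisor of $n$. There is a map $f:\F_2^n\to\F_2^{n-k}$ with $\delta(f)\leq2^k+O(n/\log n)$, where the implied constant is absolute.
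\end{proposition}

\begin{proof}
Let $t$ be the least integer with $t!\geq2^{2n}$, so that $t=O(n/\log n)$. Choose $g$ uniformly at random. For fixed $a,b$ and $s\neq0$, the probability that $g(x)+P(x+a)/s=b$ has at least $t$ solutions is at most $\binom qt q^{-t}\leq1/t!$. For fixed $a\neq0$ and $b$, the same bound holds for the probability that $g(x+a)+g(x)=b$ is solved by at least $t$ pairs $\{x,x+a\}$. Together these are fewer than $\sigma q^2<2^{2n}$ events. So some $g$ has $I(g)<t$ and $\delta(g)<2t$, and Lemma~\ref{lem:delta} applies.
\qed
\end{proof}

\begin{remark}
A map $f:\F_{2^n}\to\F_{2^n}$ with $\delta(f)=d$ satisfies $|\Image(f)|\geq2^n/(d+1)$, see \cite{kkk}. The extremal examples $x\mapsto x^{d+1}$ given there have a multiplicative subgroup, together with zero, as their image set. Embedding $\F_2^m$ into $\F_2^n$, Theorem~\ref{thm:diff} shows that for fixed $j$ and $k\to\infty$ the bound is attained asymptotically also by maps whose image set is an additive subgroup of dimension $jn/(j+1)$.
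\end{remark}

For fixed $k$ and $n\to\infty$ our bounds on $\delta(f_g)$ do not improve on $2^{k+1}$, although the partial map $h$ has differential uniformity $2^k$.\\

\noindent
{\bf Open Problem:} Is there a fixed $k$ such that maps $f:\F_2^n\to\F_2^{n-k}$ with $\delta(f)<2^{k+1}$ exist for infinitely many $n$\,?

\section{Sets with small differential uniformity}

In this section we answer the analogue of the last question for sets, with no need for a subfield. For $S\subseteq\F_2^N$ let
\[
 \delta(S)=\max_{z\neq0}|S\cap(S+z)|.
\]
If $S$ is the graph of a map $f$, then $\delta(S)=\delta(f)$. The sets with $\delta(S)\leq2$ are the Sidon sets. Let $M(N,d)$ be the largest size of a set $S\subseteq\F_2^N$ with $\delta(S)\leq d$. Counting ordered pairs gives $|S|(|S|-1)\leq d(2^N-1)$, and therefore
\begin{equation}\label{eq:counting}
 M(N,d)\leq\sqrt{d2^N}+1.
\end{equation}
Deleting $t$ output coordinates of an APN map on $\F_2^n$ gives a graph with $N=2n-t$ and $d=2^{t+1}$, whose size is $\sqrt{d2^N}/\sqrt2$.\\

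\noindent
From now on $q=2^m$ is arbitrary, and $\nu(z)=z^{q+1}$ is the norm from $\F_{q^2}$ to $\F_q$. It takes every non-zero value $q+1$ times and vanishes only at $0$.

\begin{lemma}\label{lem:norm}
Let $a\in\F_{q^2}^*$, $s\in\F_q$ and $Z=\{z\in\F_{q^2}:\nu(z+a)+\nu(z)=s\}$. Then $\nu$ maps $Z$ either bijectively onto $\F_q$, or $2$-to-$1$ onto an affine $\F_2$-hyperplane of $\F_q$ which does not contain $0$.
\end{lemma}

\begin{proof}
Put $c=s+\nu(a)$. The set $Z$ is given by $za^q+z^qa=c$, so it is a line $z_0+\F_qa$. For $\lambda\in\F_q$ we have
\[
 \nu(z_0+\lambda a)=\nu(z_0)+c\lambda+\nu(a)\lambda^2.
\]
This is an $\F_2$-affine function of $\lambda$, which is bijective if $c=0$ and $2$-to-$1$ otherwise. In the second case $0\notin Z$, so the value $0$ is not taken.
\qed
\end{proof}

For an additive subgroup $U$ of $\F_q$, the set $\nu^{-1}(U)$ is a Denniston arc \cite{denniston}. We lift it by appending the norm as a further coordinate.

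\begin{theorem}\label{thm:denniston}
For all $1\leq k\leq m$ we have
\[
 M(2m+k,2^k)\geq(2^k-1)(2^m+1)+1.
\]
In particular, $M(N,d)>(1-1/d)\sqrt{d2^N}$ if $d=2^k$, $N\geq3k$ and $N\equiv k\pmod2$.
\end{theorem}

\begin{proof}
Let $U\subseteq\F_q$ be an $\F_2$-subspace of dimension $k$ and
\[
 S=\{(z,\nu(z)):\nu(z)\in U\}\subseteq\F_{q^2}\times U.
\]
This set has the stated size, and no non-zero difference $(0,s)$ occurs in it. For $a\neq0$ and $s\in U$, the size of $S\cap(S+(a,s))$ is the number of $z\in Z$ with $\nu(z)\in U$, where $Z$ is as in Lemma~\ref{lem:norm}. In the bijective case this number is $|U|$. In the other case it is $2|H\cap U|$ for an affine hyperplane $H$ with $0\notin H$. Such a hyperplane does not contain $U$, so $|H\cap U|\leq|U|/2$.
\qed
\end{proof}

For $d=4$ this gives sets of size $3\cdot2^m+4$ in $\F_2^{2m+2}$. To reach all $d$ and both parities of $N$ we keep only a random collection of the circles $\nu^{-1}(u)$, $u\in U$. Unions of parabolas are used in a similar way in odd characteristic in \cite{crv}.

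\begin{theorem}\label{thm:sidon}
There is an absolute constant $C$ such that for every $d\geq2$ and all sufficiently large $N$,
\[
 M(N,d)\geq\bigl(1-Cd^{-1/4}\sqrt{\log d}\,\bigr)\sqrt{d2^N}.
\]
Consequently
\[
 \lim_{d\to\infty}\ \liminf_{N\to\infty}\frac{M(N,d)}{\sqrt{d2^N}}=1.
\]
\end{theorem}

\begin{proof}
By enlarging $C$ we may assume that $d$ is large. Write $N=2m+e$ with $e\in\{0,1\}$. Let $r$ be the least power of $2$ with $r^2\geq2^ed$, so that $d\leq r^2<8d$. Set $\Delta=3\sqrt{r\ln r}$ and define $\alpha\in(0,1)$ by
\begin{equation}\label{eq:alpha}
 2^{-e}r(\alpha^2r+2\Delta)+r=d.
\end{equation}
Then $\alpha r=\bigl(1-O(\Delta/r)\bigr)\sqrt{2^ed}$. For large $N$ the field $\F_q$, $q=2^m$, has an $\F_2$-subspace $U$ of size $r$.

We claim that there is a set $A\subseteq U$ such that
\begin{equation}\label{eq:random}
 |A|\geq\alpha r-\Delta\qquad\text{and}\qquad|A\cap(A+s)\cap H|\leq\frac{\alpha^2r}{2}+\Delta
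\end{equation}
for all non-zero $s\in U$ and all affine hyperplanes $H$ of $U$. To see this, put each element of $U$ into $A$ independently with probability $\alpha$. The two random variables in \eqref{eq:random} have means $\alpha r$ and $\alpha^2r/2$, and each of the $r$ choices changes them by at most $2$. By the bounded differences inequality \cite{mcdiarmid}, such a variable exceeds its mean by more than $\Delta$ with probability at most $\exp(-\Delta^2/(2r))=r^{-9/2}$, and the same holds for deviations below the mean. There are fewer than $2r^2$ conditions, so the claim follows.

Let $\ell:U\to\F_2^e$ be a surjective linear map and
\[
 S=\{(z,\ell(\nu(z))):\nu(z)\in A\}\subseteq\F_{q^2}\times\F_2^e.
\]
No non-zero difference $(0,t)$ occurs in $S$. For $a\neq0$ the size of $S\cap(S+(a,t))$ is $\sum_{s\in\ell^{-1}(t)}n_s$, where $n_s$ is the number of $z$ with
\[
 \nu(z+a)+\nu(z)=s\qquad\text{and}\qquad\nu(z)\in A\cap(A+s).
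\]
By Lemma~\ref{lem:norm}, $n_s$ equals $0$, or $|A\cap(A+s)|$, or $2|A\cap(A+s)\cap H|$ for an affine hyperplane $H$ of $U$. Hence $n_0\leq r$. Since $U$ is the union of two affine hyperplanes, \eqref{eq:random} gives $n_s\leq\alpha^2r+2\Delta$ for $s\neq0$ in each of the three cases. As $|\ell^{-1}(t)|=2^{-e}r$, equation \eqref{eq:alpha} yields $\delta(S)\leq d$. Finally,
\[
 |S|\geq(|A|-1)q\geq(\alpha r-\Delta-1)2^m=\bigl(1-O(\Delta/r)\bigr)\sqrt{d2^N},
\]
and $\Delta/r=O(d^{-1/4}\sqrt{\log d})$. The limit follows from this bound and \eqref{eq:counting}.
\qed
\end{proof}

For $d=2$ the missing circle $\nu^{-1}(0)$ costs half of the set in Theorem~\ref{thm:denniston}, so our construction does not improve the constant for Sidon sets themselves.\\

\noindent
{\bf Open Problem:} Is there a fixed $d$ with $\limsup_{N\to\infty}M(N,d)/\sqrt{d2^N}=1$\,?

\end{document}
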